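\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\textnormal{\textsc{Opt}}}
\newcommand{\Det}{\textnormal{\textsc{Det}}}
\newcommand{\Rand}{\textnormal{\textsc{Rand}}}
\newcommand{\Bid}{\textnormal{\textsc{Bid}}}
\newcommand{\Cow}{\textnormal{\textsc{SmartCow}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for Online Problems with Pure Tail Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure tail constraint requires a randomized online algorithm to respect a given competitive ratio for every outcome of its random choices. Basiak, Bienkowski, Shin and Tatarczuk recently determined the best expected ratio under such a constraint for online bidding and line search, and bounded it from both sides for TCP acknowledgment. We give short, self-contained proofs of all four of their theorems, with the same constants and parameter ranges. For the two search problems, we count the steps of an algorithm and need no control over the individual step ratios. For the TCP upper bound, we show that the algorithm with threshold $z$ pays at most $f(z)+f'(z)$, where $f(z)$ is the offline optimum when an acknowledgment costs~$z$. For the TCP lower bound, we replace a multi-round adversary with a single appended burst and an infimum.
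\end{abstract}

\section{Introduction}

In \emph{competitive analysis}, a randomized online algorithm is usually judged by its expected cost relative to the offline optimum. This measure says little about a single run, which is often the only run available. \citet{DILMV} therefore proposed to minimize the expected ratio while limiting the probability of a large ratio, and carried this out for ski rental. When the permitted probability is zero, the limit is called a \emph{pure tail constraint}.

\citet{BBST} call an algorithm \emph{$\gamma$-dependable} if its ratio never exceeds $\gamma$. They proved four theorems on the price of dependability, covering online bidding, line search, and TCP acknowledgment. The theorem on online bidding was obtained independently by \citet{KKLL}, through linear programming duality.

\subsection{Our Results and Technical Overview}

We reprove all four theorems of \citet{BBST}. The statements, the algorithms, and the hard instances are known, and our contribution is the analysis. It uses only elementary calculus and relies on no result from the literature.

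\paragraph{Non-adaptive problems.}
The first two theorems give exact tradeoffs.

\begin{theorem}\label{thm:bid}
For $r\in[2,e]$, the minimum expected competitive ratio of an $\frac{r^2}{r-1}$-dependable algorithm for online bidding is $\frac{r}{\ln r}$.
\end{theorem}

\begin{theorem}\label{thm:line}
Let $r_0\approx3.591$ satisfy $r_0\ln r_0=1+r_0$. For $r\in[2,r_0]$, the minimum expected competitive ratio of a $\bigl(1+\frac{2r^2}{r-1}\bigr)$-dependable algorithm for line search is $1+\frac{1+r}{\ln r}$.
\end{theorem}

Both earlier proofs of Theorem~\ref{thm:bid} show that \emph{every} sufficiently late ratio of consecutive bids is at most $r+\varepsilon$. \citet{BBST} derive this from the convergence of a nonlinear recurrence, and \citet{KKLL} from a comparison with an explicitly solved extremal sequence. We avoid this step. After the ratios are bounded by a tangent line, their sum telescopes and only the \emph{number} of bids matters. A one-line induction bounds this number.

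\paragraph{An adaptive problem.}
For TCP acknowledgment, the upper bound is as follows.

\begin{theorem}\label{thm:ub}
For $r\in(0,1]$, some $(1+\frac1r)$-dependable algorithm for TCP acknowledgment has expected competitive ratio $1+\frac{e^r}{(1+r)e-e^r}$.
\end{theorem}

The algorithm is a mixture of the threshold algorithms of \citet{KKR}. Its original analysis imports two integral inequalities from that paper, which relate the runs with different thresholds. We instead compare the algorithm with threshold $z$ to the optimum $f(z)$ for acknowledgment price~$z$. The algorithm pays at most $f(z)+f'(z)$, and the theorem follows by integrating $(e^zf(z))'$.

\begin{theorem}\label{thm:lb}
For $r\in[\frac{\sqrt5-1}{2},1]$, no $(1+\frac1r)$-dependable algorithm for TCP acknowledgment has expected competitive ratio below $1+\frac{(2+r)\,r^{2+r}}{(1+r)^2-r^{2+r}}$.
\end{theorem}

The key insight of \citet{BBST} is that a dependable algorithm must keep an unspent budget of at least $1+r$. They prove it by playing a long sequence of growing bursts and tracking the errors accumulated along the way. We define the budget on \emph{all} instances and consider its infimum $\beta$. Appending one burst gives $\beta\le(1+\frac1r)(\beta-1)$, which is the desired bound.

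\section{Preliminaries}

For an instance $\sigma$, let $\Det(\sigma)$ be the cost of a deterministic online algorithm $\Det$, and let $\Opt(\sigma)$ be the offline optimum. As in \citet{BBST}, the ratios allow no additive constant.

\begin{definition}
An algorithm $\Det$ is \emph{$\gamma$-dependable} if $\Det(\sigma)\le\gamma\cdot\Opt(\sigma)$ for all $\sigma$. A randomized algorithm is \emph{$\gamma$-dependable} if it is a distribution over such algorithms. Its \emph{expected competitive ratio} is $\sup_\sigma\E[\Det(\sigma)]/\Opt(\sigma)$.
\end{definition}

\subsection{Problem Definitions}

\paragraph{Online bidding.}
An instance is a hidden number $T\ge1$. The algorithm places increasing bids until one of them is at least $T$, and pays for all of them. The optimum is $T$.

\paragraph{Line search.}
An instance is a hidden point of the real line at distance $T\ge1$ from the origin. The algorithm walks from the origin until it hits this point, and pays the length of its walk. The optimum is again $T$.

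\paragraph{TCP acknowledgment.}
An instance is a finite nonempty collection of packets with nonnegative arrival times. An acknowledgment has unit price and clears every packet that has arrived and is still pending. The algorithm also pays the \emph{latency}, i.e., the total time that packets spend pending. Its actions up to time $t$ may depend only on the arrivals up to time $t$. We assume that it never acknowledges when nothing is pending, since skipping such acknowledgments only lowers its cost.

\medskip
Appendix~\ref{app:related} traces the ingredients of our proofs to earlier work.

\section{Online Bidding}\label{sec:bid}

In this section and the next, we fix $r\ge2$ and let $B:=r^2/(r-1)$. A \emph{bid sequence} is an unbounded sequence $1\le x_1<x_2<\cdots$. We set $x_0:=1$ and $S_k:=x_1+\dots+x_k$, with $S_0:=0$. Let $k(T)$ be the least $k\ge1$ with $x_k\ge T$, so that the sequence pays $S_{k(T)}$ on instance $T$. It is $B$-dependable if
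\begin{equation}\label{eq:dep}
S_{k(T)}\le B\,T\qquad\text{for all }T\ge1.
\end{equation}
The upper bound comes from the randomly shifted geometric sequence (see \citealp{CKNY}).

\begin{quote}
\emph{Algorithm $\Bid_r$: use the bids $x_k=r^{\xi+k-1}$, where $\xi$ is uniform in $[0,1)$.}
\end{quote}

\begin{lemma}\label{lem:geo}
The bids of $\Bid_r$ always satisfy \eqref{eq:dep}. Moreover, $\E[S_{k(T)}]\le rT/\ln r$ and $\E[S_{k(T)-1}]\le T/\ln r$ for all $T\ge1$.
\end{lemma}

\begin{proof}
We have $x_{k(T)}=Tr^\zeta$, where $\zeta=(\xi-\log_rT)\bmod1$ is uniform in $[0,1)$. Summing geometric series gives $S_{k(T)}\le Tr^{\zeta+1}/(r-1)$ and $S_{k(T)-1}\le Tr^{\zeta}/(r-1)$. Now use $r^\zeta\le r$ and $\E[r^\zeta]=(r-1)/\ln r$.
\end{proof}

We state the lower bound with a parameter $c$, which is $0$ for bidding and $1$ for line search.

\begin{lemma}\label{lem:count}
Let $c\in\{0,1\}$ and assume that $r\ln r\le c+r$. Suppose that a random bid sequence always satisfies \eqref{eq:dep}, and that $\E[S_{k(T)}+c\,S_{k(T)-1}]\le\rho\,T$ for all $T\ge1$. Then $\rho\ge(c+r)/\ln r$.
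\end{lemma}

\begin{proof}
Fix a realization of the sequence. Letting $T$ decrease to $x_{k-1}$ in \eqref{eq:dep} gives $S_k\le Bx_{k-1}$ for all $k\ge1$. Hence $S_{k+1}\le B(S_k-S_{k-1})$, which for $u_k:=S_k/r^k$ reads
\[
u_{k+1}-u_k\le\frac{u_k-u_{k-1}}{r-1}.
\]
Since $r\ge2$ and $u_1-u_0\le B/r\le2$, all increments of $u_k$ are at most $2$. Thus $x_k\le S_k\le2kr^k$.

Take an integer $m\ge1$, and let $U:=2mr^m$ and $n:=k(U)$. The last bound gives $n\ge m$. For $T>1$, the bid $x_k$ appears in $S_{k(T)}$ exactly when $T>x_{k-1}$, and in $S_{k(T)-1}$ exactly when $T>x_k$. Therefore,
\begin{align*}
\int_1^U\frac{S_{k(T)}+c\,S_{k(T)-1}}{T^2}\,dT
&=\sum_{k=1}^{n}\Bigl(\frac{x_k}{x_{k-1}}-\frac{x_k}{U}\Bigr)+c\sum_{k=1}^{n-1}\Bigl(1-\frac{x_k}{U}\Bigr)\\
&\ge cn+\sum_{k=1}^n\frac{x_k}{x_{k-1}}-(2B+1)\\
&\ge(c+r-r\ln r)\,n+r\ln x_n-(2B+1)\\
&\ge(c+r-r\ln r)\,m+r\ln U-(2B+1).
\end{align*}
The first inequality uses $S_n\le Bx_{n-1}\le BU$. The second applies the tangent bound $q\ge r+r\ln(q/r)$ to each $q=x_k/x_{k-1}$. The third uses $n\ge m$, $x_n\ge U$, and $c+r-r\ln r\ge0$.

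The last line does not depend on the realization, and the expectation of the integral is at most $\rho\ln U$. Divide by $\ln U$ and let $m\to\infty$. As $m/\ln U\to1/\ln r$, we obtain
\[
\rho\ge\frac{c+r-r\ln r}{\ln r}+r=\frac{c+r}{\ln r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bid}]
Lemma~\ref{lem:geo} gives the upper bound. For the lower bound, delete all bids smaller than $1$, which increases no cost. A $B$-dependable algorithm is then a random bid sequence satisfying \eqref{eq:dep}. As $r\le e$, Lemma~\ref{lem:count} applies with $c=0$.
\end{proof}

\section{Line Search}

The upper bound uses the algorithm of \citet{KRT}. For the lower bound, we read a bid sequence off the walk of the searcher.

\begin{quote}
\emph{Algorithm $\Cow_r$: make round trips from the origin to the distances given by $\Bid_r$, on alternating sides. Choose the first side by an independent fair coin.}
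\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Given the bids, $\Cow_r$ pays $T+2S_{k(T)-1}$ or $T+2S_{k(T)}$ for a target at distance $T$, each with probability $1/2$. By Lemma~\ref{lem:geo}, its cost is always at most $(1+2B)T$, and its expected cost is at most $T+(1+r)T/\ln r$.

Now take a deterministic $(1+2B)$-dependable algorithm, and split its walk into excursions from the origin. The walk reaches every point of the line, so each excursion ends and their depths are unbounded. Let $x_1<x_2<\cdots$ be the depths of those excursions that reach distance $1$ and go deeper than all earlier ones, on either side. Distance $T$ is first reached in the excursion of depth $x_{k(T)}$. Hence one of the two targets at distance $T$ costs at least $T+2S_{k(T)-1}$. The other is found only after this excursion ends, so it costs at least $T+2S_{k(T)}$.

The latter bound and dependability imply \eqref{eq:dep}. Averaging over the two targets shows that a randomized algorithm with expected competitive ratio $1+\rho$ satisfies $\E[S_{k(T)}+S_{k(T)-1}]\le\rho\,T$. Finally, $r\le r_0$ is equivalent to $\ln r\le1+1/r$, so Lemma~\ref{lem:count} applies with $c=1$.
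\end{proof}

\section{Upper Bound for TCP Acknowledgment}

Fix an instance $\sigma$. A \emph{schedule} is a finite set $A$ of acknowledgment times that clears all packets, and $W(A)$ denotes its latency. For $z>0$, let
\[
f(z):=\min_A\bigl(z\,|A|+W(A)\bigr),
\]
and let $A_z$ be a minimizer. It suffices to minimize over sets of arrival times, so $f$ is the minimum of finitely many increasing affine functions. In particular, $f$ is continuous and increasing, and $f'(z)=|A_z|$ for all but finitely many $z$. Note that $f(1)=\Opt(\sigma)$.

\subsection{Dependability}

We use the threshold algorithms of \citet{KKR}.

\begin{quote}
\emph{Algorithm $\Det_z$: at time $t$, let $P(\tau)$ be the number of pending packets that arrived by time $\tau$. Acknowledge as soon as $\max_{\tau\le t}P(\tau)\cdot(t-\tau)$ reaches $z$.}
\end{quote}

Let $t_1<\dots<t_n$ be the acknowledgment times of $\Det_z$, let $t_0:=-\infty$, and let $P_i(\tau)$ count the arrivals in $(t_{i-1},\tau]$. Between acknowledgments, the maximum in the rule grows continuously from~$0$. Thus, for every $i$,
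\begin{equation}\label{eq:trigger}
\max_{\tau\le t_i}\,P_i(\tau)\cdot(t_i-\tau)=z.
\end{equation}

\begin{lemma}\label{lem:price}
For every $z>0$, it holds that $\Det_z(\sigma)\le f(z)+|A_z|\le(1+1/z)\,f(z)$.
\end{lemma}

\begin{proof}
The second inequality follows from $z|A_z|\le f(z)$. For the first, we show that $\Det_z$ sends at most $|A_z|$ acknowledgments and has latency at most $f(z)$.

Suppose that $A_z$ misses an interval $(t_{i-1},t_i]$, and let $\tau$ attain the maximum in \eqref{eq:trigger}. Under $A_z$, the packets counted by $P_i(\tau)$ wait until strictly after $t_i$. Adding $\tau$ to $A_z$ costs $z$ and saves latency greater than $z$, contradicting optimality. Hence $A_z$ meets all $n$ intervals, and $n\le|A_z|$.

Next, fix $\tau\in A_z$ and consider the packets that $A_z$ clears at time $\tau$ and $\Det_z$ clears later. They all arrive in $(t_{i-1},\tau]$ and are cleared by $\Det_z$ at $t_i$, its first acknowledgment after $\tau$. By \eqref{eq:trigger}, their additional latency is at most $z$ in total. Summing over $\tau\in A_z$ bounds the latency of $\Det_z$ by $W(A_z)+z|A_z|=f(z)$.
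\end{proof}

\subsection{Competitive Algorithm}

The distribution of the threshold is that of \citet{BBST}. Its normalizing constant is $K:=re^r+(1+r)(e-e^r)=(1+r)e-e^r$.

\begin{quote}
\emph{Algorithm $\Rand_r$: run $\Det_z$, where $z$ equals $r$ with probability $re^r/K$ and has density $(1+r)e^z/K$ on $(r,1]$.}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
For $z\in[r,1]$, Lemma~\ref{lem:price} gives $\Det_z(\sigma)\le(1+1/r)f(1)$, so $\Rand_r$ is $(1+1/r)$-dependable. Apply the second bound of the lemma to the atom and the first bound to the density:
\[
\E[\Det_z(\sigma)]
\le\frac{1+r}{K}\Bigl(e^rf(r)+\int_r^1e^z\bigl(f(z)+f'(z)\bigr)\,dz\Bigr)
=\frac{(1+r)e}{K}\,f(1)
=\Bigl(1+\frac{e^r}{K}\Bigr)\Opt(\sigma).
\]
Equality holds for a single packet, where $f(z)=z$ and $\Det_z(\sigma)=1+z$.
\end{proof}

\section{Lower Bound for TCP Acknowledgment}\label{sec:lb}

Fix $r\in[\frac{\sqrt5-1}{2},1]$, and let $\gamma:=1+1/r$ and $a:=1+r$. Then $r\gamma=a=\gamma/(\gamma-1)$. The range of $r$ gives $ra\ge1$, $a\le2$, and $\gamma\le3$.

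\subsection{Structural Consequences of Dependability}

Fix a deterministic $\gamma$-dependable algorithm $\Det$. For an instance $\sigma$, let $t(\sigma)$ be the time of its last acknowledgment, and let $L(\sigma)$ be the cost of serving $\sigma$ by one acknowledgment at time $t(\sigma)$. The \emph{budget} of $\sigma$ is
\[
\Phi(\sigma):=\gamma\,L(\sigma)-\Det(\sigma).
\]

\begin{lemma}\label{lem:budget}
Every instance $\sigma$ satisfies $\Phi(\sigma)\ge a$. Equivalently, $a\,L(\sigma)-r\,\Det(\sigma)\ge ra$.
\end{lemma}

\begin{proof}
Since $L(\sigma)\ge\Opt(\sigma)$, all budgets are nonnegative, so $\beta:=\inf_\sigma\Phi(\sigma)$ is finite.

Take any instance $\sigma$, with $N$ packets, and form $\sigma'$ by adding $s$ packets at time $t(\sigma)+1/s$. The algorithm serves the old packets as before, and then clears the new ones at some time $t(\sigma)+D/s$, where $D\ge1$. The new packets have latency $D-1$, so
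\[
\Det(\sigma')=\Det(\sigma)+D,\qquad L(\sigma')=L(\sigma)+ND/s+D-1.
\]
One acknowledgment at the arrival of the new packets serves $\sigma'$ at cost $L(\sigma)+N/s$. Dependability on $\sigma'$ thus gives $D\le\Phi(\sigma)+\gamma N/s$, and so
\begin{align*}
\beta\le\Phi(\sigma')&=\Phi(\sigma)-\gamma+(\gamma-1+\gamma N/s)\,D\\
&\le\Phi(\sigma)-\gamma+(\gamma-1+\gamma N/s)\bigl(\Phi(\sigma)+\gamma N/s\bigr).
\end{align*}
Letting $s\to\infty$ yields $\beta\le\gamma(\Phi(\sigma)-1)$. Taking the infimum over $\sigma$ gives $\beta\le\gamma(\beta-1)$, that is, $\beta\ge\gamma/(\gamma-1)=a$.
\end{proof}

We apply the lemma to two kinds of instances. Let $\sigma_0$ be a single packet at time $0$, and let $\sigma_{y,s}$ be $\sigma_0$ together with $s$ packets at time $y$.

\begin{lemma}\label{lem:two}
Let $x:=t(\sigma_0)$. Then $1+x\ge ra$, and $\Det(\sigma_{y,s})\ge a(a+x-y)-12/s$ for every $y>x$.
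\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:budget} with $L(\sigma_0)=\Det(\sigma_0)=1+x$. For the second, let $C:=\Det(\sigma_{y,s})$ and let $u$ be the latency of the $s$ later packets. Then $C=2+x+u$. Since $\Opt(\sigma_{y,s})\le2$, we have $u\le2\gamma\le6$. Hence
\[
L(\sigma_{y,s})=1+y+u/s+u\le C-(1+x-y)+6/s.
\]
As $a-r=1$, Lemma~\ref{lem:budget} gives $C\ge ra+a(1+x-y)-6a/s\ge a(a+x-y)-12/s$.
\end{proof}

\subsection{Randomized Lower Bound}

It remains to integrate Lemma~\ref{lem:two} over the arrival time $y$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Consider a $\gamma$-dependable algorithm with expected competitive ratio $1+\lambda$. The time $x$ is now a random variable, and the instance $\sigma_0$ shows that $x\le\gamma-1$ and $\E[x]\le\lambda$.

For $y\in[0,1]$ we have $\Opt(\sigma_{y,s})=1+y$. The excess of the cost over $1+y$ is therefore nonnegative and has expectation at most $\lambda(1+y)$. Applying Lemma~\ref{lem:two} on the event $x<y$ and letting $s\to\infty$, we get
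\begin{equation}\label{eq:y}
\lambda(1+y)\ge\E\Bigl[\one_{x<y}\cdot\bigl(a(a+x-y)-(1+y)\bigr)\Bigr].
\end{equation}
Substitute $1+y=a(a-w)$ and $1+x=a(a-v)$. Then $v\le1$ by Lemma~\ref{lem:two}, and $v-r=(r-x)/a$. The range $w\in[r,1]$ corresponds to $y\in[ra-1,r]\subseteq[0,1]$. After division by $a$, inequality \eqref{eq:y} becomes
\[
\lambda(a-w)\ge\E\Bigl[\one_{w<v}\cdot\bigl((a+1)w-av\bigr)\Bigr]\qquad\text{for all }w\in[r,1].
\]
Multiply by $w^r$ and integrate over $[r,1]$. On the left, $w^r(a-w)$ is the derivative of $w^a-w^{a+1}/(a+1)$. On the right, $w^r((a+1)w-av)$ is the derivative of $w^a(w-v)$. Thus,
\[
\lambda\cdot\frac{a-2r^a}{a+1}\ \ge\ r^a\cdot\E[\max\{v-r,0\}]\ \ge\ r^a\cdot\frac{r-\E[x]}{a}\ \ge\ r^a\cdot\frac{r-\lambda}{a}.
\]
This rearranges to $\lambda\,(a^2-r^{a+1})\ge(a+1)\,r^{a+1}$, which is the claimed bound.
\end{proof}

\section{Conclusions}

We derived the four tradeoff theorems of \citet{BBST} from three short arguments: a count of the bids, a comparison with the optimum at a lower acknowledgment price, and an infimum of budgets. The second also recovers the classical ratio $e/(e-1)$ of \citet{KKR}, by integrating Lemma~\ref{lem:price} against the density $e^z/(e-1)$ on $(0,1]$. Our proofs do not narrow the gap between Theorems~\ref{thm:ub} and~\ref{thm:lb}.

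\appendix

\section{Related Work}\label{app:related}

Averaging over a logarithmically uniform target is the classical route to randomized lower bounds for search and bidding \citep{BN,CKNY}. \citet{BBST} take the same route, and they also treat both problems through a common parameter $c$. Second-order recurrences for the partial sums are standard in this area. The growth estimate in Lemma~\ref{lem:count} is not new as a statement: for line search, \citet{Ang} bounds each individual step ratio by a nested induction, and multiplying his bounds gives an estimate of the same order. Our point is that this weak consequence has a direct proof and suffices for the exact tradeoff.

TCP acknowledgment was introduced by \citet{DGS}. The ratio $e/(e-1)$ is due to \citet{KKR}, and \citet{BJN} obtained it by a primal-dual method. The exponential density goes back to ski rental \citep{KMMO}, and the tradeoff of Theorem~\ref{thm:ub} is the one that \citet{DILMV} found for that problem. The latency half of Lemma~\ref{lem:price} is the charging argument in the dependability proof of \citet{BBST}, applied to $A_z$ in place of $A_1$. \citet{HKS} give further cost bounds for $\Det_z$, also against the unit-price optimum. The identity $f'(z)=|A_z|$ is standard in parametric optimization. We are not aware of an earlier analysis of $\Det_z$ through $f+f'$.

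Lower bounds built from rapidly growing bursts originate with \citet{Sei}. In Section~\ref{sec:lb}, the budget, the role of the map $\beta\mapsto\gamma(\beta-1)$, and the two inequalities of Lemma~\ref{lem:two} come from \citet{BBST}. The weight $w^r$ is their adversarial density, written for costs rather than ratios. The infimum argument replaces their penalizing suffix, together with the flat instances, the perturbed recurrence, and the auxiliary classes of algorithms used to analyze it.

\end{document}
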